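# Global coherence and spectral reconstruction for double circuit configurations on minimal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izosimov and Pylyavskyy proved that dimer moves preserve coherence of double circuit configurations. For minimal graphs on a torus we strengthen this. With no genericity assumption, coherence extends from the graph to the whole lattice $\mathbb Z^n$, where $n$ is the number of sides of the Newton polygon.

We use this to settle their three open questions on minimal graphs, for point data that span $\mathbb P^d$ and have an irreducible spectral polynomial. The points and the hyperplanes have the same spectral curve. Generically, the compatible hyperplanes are birationally parametrized by this curve if and only if $n=d+2$. The "if" part is their conjecture. Examples show that neither hypothesis can be dropped.

## 1. Introduction

### Setting

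Let $\Gamma$ be a bipartite graph on a torus whose faces are discs, and let $V=\mathbb C^{d+1}$, $d\ge1$.

*White data* [AGPR] assign a point $A_w\in\mathbb P(V)$ to each white vertex so that the neighbours of every black vertex form a circuit, that is, a minimally dependent set. *Compatible black data* assign a hyperplane $\ell_b$ to each black vertex so that the neighbours of every white vertex form a circuit and every face is coherent. A face is *coherent* [FP] if the pairings $\langle\ell_b,A_w\rangle$ along its edges are nonzero and have alternating product 1. White and black data together form a coherent double circuit configuration [IP], which we call simply a *configuration*.

Fix vector lifts $A_w\in V$ and $\ell_b\in V^*$, and pass to the universal cover. It has vertex sets $W,B$ and deck group $\Pi\cong\mathbb Z^2$. The circuit conditions give periodic nonzero edge weights $\kappa,\kappa'$ with
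$$\sum_w\kappa_{bw}A_w=0,\qquad \sum_b\kappa'_{bw}\ell_b=0. \tag{1}$$
Coherence means that there are nowhere vanishing functions $f,g$ with
$$\langle\ell_b,A_w\rangle=g(b)f(w)\quad\text{for every edge }bw. \tag{2}$$
They are quasi-periodic: $f(\gamma w)=\alpha(\gamma)f(w)$ and $g(\gamma b)=\alpha(\gamma)^{-1}g(b)$ for a character $\alpha$ of $\Pi$. By (1) and (2), $f$ satisfies the same relations as $A$, and $g$ the same relations as $\ell$.

Let $P,P'\in R=\mathbb C[\Pi]$ be the determinants of the magnetically altered Kasteleyn matrices with weights $\kappa,\kappa'$. We write $\doteq$ for equality up to a unit of $R$. The *spectral curve* is $S=\{P=0\}$.

For fixed white data, let $\mathcal B$ be the variety of compatible black data. The character $\alpha$ defines a map $\mathcal F:\mathcal B\to S$. We call $\mathcal F$ *birational* if it is an isomorphism over a dense open subset of $S$. This is the property verified in [IP, Example 9.9].

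### Previous results

The main theorem of Izosimov and Pylyavskyy [IP, Theorem 5.2] says that local moves preserve coherence. They also prove that $\mathcal F$ is birational for generic white data when all vertices have degree $d+2$ and $S$ is irreducible. For $d\geq 2$, Euler's formula restricts this case to the square grid with $d=2$. They treat one pentagram spiral graph as well. They leave three questions open.

- **Question 9.6.** Do the white and black spectral curves coincide?
- **Problem 9.8.** For which $\Gamma$ and $d$ is $\mathcal F$ birational for generic white data?
- **Conjecture 9.12.** It is birational for generic white data if $\Gamma$ is minimal and its Newton polygon has $d+2$ vertices.

I know of no later progress on these questions.

### New results

From now on $\Gamma$ is minimal in the sense of [GK], and its Newton polygon $N$ has $n$ sides. Order $\mathbb Z^n$ coordinatewise, and put $|y|=\sum y_i$ and $\mathbf 1=(1,\dots,1)$.

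Counting crossings with the $n$ families of zigzag paths gives a map $x:W\sqcup B\to\mathbb Z^n$ (Section 2). It satisfies $|x(w)|=1$ and $|x(b)|=-1$, and on each edge $x(w)=x(b)+e_i+e_j$ for some $i\ne j$.

Let $M$ be the vector space with generators $W$ and relations $\sum_w\kappa_{bw}w=0$. Let $M'$ have generators $B$ and relations $\sum_b\kappa'_{bw}b=0$. Then $A,f$ extend linearly to $M$, and $\ell,g$ extend linearly to $M'$. Put
$$F_i(t)=\operatorname{span}\{w:x_i(w)\le t\},\qquad H(y)=\bigcap_iF_i(y_i)\subset M,$$
$$F'_i(t)=\operatorname{span}\{b:x_i(b)\ge t\},\qquad H'(y)=\bigcap_iF'_i(y_i)\subset M'.$$
We will see that $\dim H(y)\ge|y|$ and $\dim H'(y)\ge-|y|$.

**Theorem A (global coherence).** *For every configuration on $\Gamma$ and all $y,y'\in\mathbb Z^n$ with $y\le y'+\mathbf 1$,*
$$\langle\ell(m'),A(m)\rangle=g(m')f(m)\qquad\text{for all } m\in H(y),\ m'\in H'(y').$$

Every edge of every graph obtained from $\Gamma$ by moves is an instance of this identity (Remark 5). So on minimal graphs Theorem A contains the main theorem of [IP]. It does not require that the pair $y,y'$ be reachable by moves, or that any intermediate move be nondegenerate.

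The space $H_b=H(x(b)+\mathbf 1)$ contains the neighbours of $b$. We will see that it has dimension $n-1$, whatever the degree of $b$. We call white data

- *regular* if $A$ is injective on every $H_b$;
- *admissible* if the points span $\mathbb P^d$ and $P$ is irreducible.

Regularity is automatic if all black vertices have degree $n$.

The map $x$ is also defined on faces $\varphi$, and $H_\varphi=H(x(\varphi)+\mathbf 1)$ has dimension $n$. For regular data with $d=n-2$, the kernel of $A$ on $H_\varphi$ is a line. Let $m_\varphi$ span it.

**Theorem B (reconstruction).** *Let $d=n-2$ and let the white data be regular. Compatible black data are in bijection with the quasi-periodic $f\in M^*$, up to scale, that are nonzero on every $w$ and every $m_\varphi$. The hyperplanes are*
$$\ell_b=f\circ(A|_{H_b})^{-1}.$$

**Theorem C (isospectrality).** *Suppose the points of a configuration span $\mathbb P^d$.*

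- *(a) $P$ and $P'$ have a common irreducible factor.*
- *(b) If $P$ is irreducible, then $P'\doteq P$ and $d\ge n-2$.*
- *(c) If $d=n-2$ and the white data are regular, then $P'\doteq P$, even if $P$ is reducible.*

Part (c) applies to every planar configuration on the pentagram graphs of [IP, §6].

**Theorem D.** *Consider admissible white data.*

- *(a) If $d<n-2$, then $\mathcal B$ is empty.*
- *(b) If $d=n-2$, then $\mathcal F$ is birational when the data are regular, and $\mathcal B$ is empty otherwise.*
- *(c) If $d>n-2$ and the data are regular, then all but finitely many fibres of $\mathcal F$ have dimension at least $(n-1)(d+2-n)$.*
- *(d) If $d\ge n-2$, the regular data contain a dense open subset of the variety of admissible data. This variety is nonempty if $N$ contains a triangle lattice-equivalent to $\operatorname{conv}\{(0,0),(d+2,0),(0,d+2)\}$.*

Thus **for generic admissible white data, $\mathcal F$ is birational if and only if $n=d+2$.** The size condition in (d) holds for the $k\times k$ cover of any minimal graph once $k\ge d+2$.

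Irreducibility is also assumed in [IP, Example 9.9], and Section 8 shows that the conjecture is false without it. We make no claim about non-minimal graphs.

The map $x$ is a coarsening of Fock's discrete Abel map, and Section 7 adapts his construction of weights from line bundles [Fo]. The corner matchings used below come from [Gu, Br]. Proposition 3 is an elementary counterpart, for arbitrary nonzero weights, of the description of the Kasteleyn cokernel as a sheaf [TWZ, GGK]. Its half-plane solutions are analogous to the columns of the Muller–Speyer twist [MS].

## 2. Minimal graphs

A *zigzag* turns maximally right at black vertices and maximally left at white ones. Minimality means that in the universal cover no zigzag is closed or uses an edge twice, and no two zigzags traverse two common edges in the same order.

Group the zigzags by homology class into *families*, indexed cyclically by $i\in\mathbb Z/n$. The total class of a family is a side of $N$. We use one known fact: minimal graphs are *properly ordered* [Gu], [IU, §4].

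> **(PO)** The zigzags through the $\deg v$ angles at a vertex $v$ belong to distinct families, and they occur counterclockwise around $v$ in the cyclic order of the families.

Let $Z(v)$ be this set of families, and put $z(v)=\sum_{i\in Z(v)}e_i$.

Draw each zigzag through the midpoints of its edges, so that it separates its black vertices from its white ones. For a vertex or face $v$, let $x_i(v)$ count the $i$-zigzags crossed on the way to $v$ from a base face, with sign $+$ for a crossing towards the white side. This gives the properties of $x$ stated in the introduction, and also the following.

- The faces at $b$ have $x=x(b)+e_i$ with $i\in Z(b)$. The faces at $w$ have $x=x(w)-e_i$ with $i\in Z(w)$.
- The $i$-zigzags are disjoint and parallel. For each $t\in\mathbb Z$, exactly one of them, $\zeta_{i,t}$, has its white vertices at level $x_i=t$.
- We have $x(\gamma v)=x(v)+x(\gamma)$, where $x_i:\Pi\to\mathbb Z$ is intersection with the $i$-th side of $N$, up to a common sign. Hence $(x_i,x_{i+1})$ is finite-to-one on vertices. By convexity, $x_{i-1}$ and $x_{i+1}$ have opposite signs on $\ker x_i\setminus\{0\}\subset\Pi$.

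In counterclockwise order, an edge is preceded at both its ends by one of its zigzags, say of family $i$, and followed by the other, of family $j$. Put the edge in $D_c$ for $c=i,i+1,\dots,j-1$. By (PO), each $D_c$ is a perfect matching. Write $D_c(v)$ for the partner of $v$.

If $i\notin Z(v)$, then $D_{i-1}(v)=D_i(v)$. If $i\in Z(v)$, these are the two neighbours of $v$ on its $i$-zigzag. In either case, $D_{i-1}(b)$ and $D_i(b)$ maximize $x_i$ among the neighbours of a black vertex $b$.

Write $w\to_c w'$ if $w'\ne w$ is adjacent to $D_c(w)$. Put $W_{i,t}=\{w:x_i(w)=t,\ i\notin Z(w)\}$.

**Lemma 1.**

- *(a) If $w\to_cw'$ and $i\in\{c,c+1\}$, then $x_i(w')\le x_i(w)$. If equality holds and $w$ lies on an $i$-zigzag, then $w,D_c(w),w'$ are consecutive on that zigzag.*
- *(b) The relation $\to_c$ has no cycles. Along any infinite forward path, $x_c+x_{c+1}\to-\infty$.*
- *(c) $W_{i,t}$ contains no infinite $\to_i$ path, forward or backward.*
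- *(d) The Newton polygon of $P$ does not depend on the nonzero weights. Its outer normals are the $x_i$, and its sides are, up to sign, the total classes of the families. We identify it with $N$.*

*Proof.* Part (a) follows from the description of the partners.

(b) Suppose there is a cycle. If no $(c+1)$-zigzag passes through any of its vertices, it is also a cycle for $\to_{c+1}$. So, after increasing $c$, we may assume that such a zigzag exists. By (a), $x_{c+1}$ is constant on the cycle and the cycle follows this zigzag. The zigzag is then closed, a contradiction. The second claim follows because $(x_c,x_{c+1})$ is finite-to-one.

(c) On $W_{i,t}$ the relations $\to_{i-1}$ and $\to_i$ agree. An infinite path has distinct vertices, so along it $x_{i-1}$ and $x_{i+1}$ both tend to $-\infty$, or both tend to $+\infty$. But a positive combination of them vanishes on $\ker x_i$, and so is bounded on $\{x_i=t\}$.

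(d) A periodic matching $D$ contributes to $P$ a nonzero multiple of a monomial $\gamma_D$. Here $x_i(\gamma_D)=\sum_bx_i(D(b))+\text{const}$, where the sum is over a fundamental domain. So $\gamma_{D_c}$ maximizes both $x_c$ and $x_{c+1}$.

Another matching with the same monomial would attain both maxima at every $b$. Alternating between it and $D_c$ would give an infinite $\to_c$ path with $x_c,x_{c+1}$ constant, contrary to (b). So no $\gamma_{D_c}$ cancels. Finally, the symmetric difference of $D_{i-1}$ and $D_i$ is the union of the $i$-zigzags, which identifies the sides. ∎

## 3. Decomposition into half-plane solutions

Put $(Ku)(b)=\sum_w\kappa_{bw}u(w)$. Then $E=M^*$ is the space of all solutions $u:W\to\mathbb C$ of $Ku=0$. Let $E_i(t)=F_i(t)^\perp$ be the space of solutions vanishing on $\{x_i\le t\}$, and put
$$E_i=\bigcup_tE_i(t),\qquad E(y)=\sum_iE_i(y_i)=H(y)^\perp .$$

Consider functions that vanish wherever $x_c+x_{c+1}$ is sufficiently negative. The value of $Ku$ at $D_c(w)$ determines $u(w)$ from the values $u(w')$ with $w\to_cw'$. So by Lemma 1(b), $K$ is injective on such functions, and there is one of them, $G_c^b$, with $KG_c^b=\delta_b$.

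By construction, $G_c^b(w)=0$ unless a $\to_c$ path, possibly of length zero, leads from $w$ to $D_c(b)$. Also
$$\sum_b\kappa_{bw}G_c^b=\delta_w, \tag{3}$$
since both sides have the same image under $K$. Put $\tau_i^b=G_i^b-G_{i-1}^b\in E$.

**Lemma 2.**

- *(a) If $u\in E_i(t-1)$ vanishes at one white vertex of $\zeta_{i,t}$, then $u\in E_i(t)$.*
- *(b) $\tau_i^b\in E_i(x_i(b))$. If $i\in Z(b)$, then $\tau_i^b\notin E_i(x_i(b)+1)$.*
- *(c) Let $w$ be a vertex of a face $\varphi$. If $u_i\in E_i(x_i(\varphi))$ for all $i$ and $\sum_i u_i(w)=0$, then $u_i\in E_i(x_i(w))$ for all $i$.*

*In particular, $E_i(t-1)/E_i(t)$ and $F_i(t)/F_i(t-1)$ are one-dimensional.*

*Proof.* (a) The equations at the black vertices of $\zeta_{i,t}$ show that $u$ vanishes on the whole zigzag. Suppose $u(w)\ne0$ with $w\in W_{i,t}$. The equation at $D_i(w)$ gives $w\to_iw'$ with $u(w')\neq0$, and then $w'\in W_{i,t}$. Repeating this contradicts Lemma 1(c).

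(b) For $c\in\{i-1,i\}$, Lemma 1(a) shows that $G_c^b$ vanishes on $\{x_i<x_i(D_c(b))\}$. Put $t=x_i(b)$.

If $i\notin Z(b)$, this gives $\tau_i^b\in E_i(t-1)$. A $\to_c$ path starting on $\zeta_{i,t}$ follows that zigzag until it drops below level $t$. So it never reaches $D_c(b)\in W_{i,t}$. Thus $\tau_i^b$ vanishes on $\zeta_{i,t}$, and (a) applies.

If $i\in Z(b)$, then $x_i(D_c(b))=t+1$, so $\tau_i^b\in E_i(t)$. At $w=D_{i-1}(b)$ we have $G_{i-1}^b(w)=1/\kappa_{bw}$. On the other hand $G_i^b(w)=0$, because a $\to_i$ path from $w$ follows the zigzag away from $b$ until it drops to a lower level.

(c) We have $x(w)=x(\varphi)+e_j$ with $j\in Z(w)$. All $u_i$ with $i\ne j$ vanish at $w$, and hence so does $u_j$. Apply (a). ∎

**Proposition 3.** *For every face $\varphi$,*
$$E=\bigoplus_iE_i(x_i(\varphi)).$$
*Consequently:*

- *(a) if $y\ge x(\varphi)$, the sum $E(y)$ is direct and $\dim H(y)=|y|$;*
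- *(b) if $y\le x(\varphi)$, the summation map $\bigoplus_iE_i(y_i)\to E$ is onto, with kernel of dimension $-|y|$.*

*Proof.* Suppose $\sum u_i=0$ with $u_i\in E_i(x_i(\varphi))$. By Lemma 2(c), every $u_i$ vanishes at the white vertices of $\varphi$, and the same hypothesis holds for every adjacent face. By connectivity, all $u_i$ vanish. So the sum is direct.

It remains to prove that $H(x(\varphi))=0$. Let $m\in H(x(\varphi))$, and let $b$ be a vertex of $\varphi$, with $x(\varphi)=x(b)+e_i$. By Lemma 2(b), $\tau_k^b(m)=0$ for $k\ne i$. Since $\sum_k\tau_k^b=0$, also $\tau_i^b(m)=0$.

By Lemma 2, the kernel of $\tau_i^b$ on $F_i(x_i(b)+1)$ is $F_i(x_i(b))$. So $m\in H(x(b))$, and therefore $m\in H(x(\varphi'))$ for every face $\varphi'$ at $b$. By connectivity, $\tau_k^b(m)=0$ for all $k$ and $b$.

Write $m=\sum a_ww$. Then $h(b)=\sum_wa_wG_c^b(w)$ does not depend on $c$. If $h(b)\ne0$, then $x_c(b)\le\max\{x_c(w):a_w\ne0\}$ for every $c$. As $|x(b)|=-1$, this leaves only finitely many $b$. By (3), $a_w=\sum_bh(b)\kappa_{bw}$. Thus $m$ is a finite combination of the defining relations of $M$, and $m=0$.

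Parts (a) and (b) follow because $|x(\varphi)|=0$ and the filtration steps are one-dimensional. ∎

Lowering a coordinate of $y$ by one lowers $\dim H(y)$ by at most one, so $\dim H(y)\ge|y|$ for all $y$.

Exchanging the colours replaces $x$ by $-x$. So the steps of $F'_i$ are one-dimensional, and $\dim H'(y)\geq-|y|$, with equality if $y\le x(\varphi)$ for some face $\varphi$.

## 4. Proof of Theorem A

Given a configuration, define
$$\Lambda_b=\ell_b\circ A-g(b)f\in E.$$
Then $\Lambda_b$ vanishes at the neighbours of $b$, and $\sum_b\kappa'_{bw}\Lambda_b=0$ for every $w$. So $b\mapsto\Lambda_b$ defines a linear map $\Lambda:M'\to E$.

**Proposition 4.** *There are unique linear maps $\Phi_i:M'\to E_i$ with $\Lambda=\sum_i\Phi_i$ and $\Phi_i(F'_i(t))\subset E_i(t+1)$ for all $t$.*

*Proof.* Use Proposition 3 at one face containing $b$ to write $\Lambda_b=\sum_i\Lambda_b^i$. Applying Lemma 2(c) successively to the neighbours of $b$, in cyclic order, gives
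$$\Lambda_b^i\in E_i(x_i(w))\quad\text{for every $i$ and every neighbour $w$ of $b$.} \tag{4}$$
For fixed $w$ the sum $E(x(w))$ is direct. So the relation at $w$ splits into its components:
$$\sum_b\kappa'_{bw}\Lambda_b^i=0\quad\text{for each }i. \tag{5}$$
Hence $\Phi_i(b)=\Lambda_b^i$ defines a linear map on $M'$.

Fix $i$, and call $b$ *bad* if $\Lambda_b^i\notin E_i(x_i(b)+1)$. We must show that no vertex is bad. Suppose $b$ is bad, and put $t=x_i(b)$. By (4), $i\notin Z(b)$. So $w=D_i(b)$ lies in $W_{i,t}$, and all neighbours of $w$ have $x_i=t$.

By (5), $w$ has another bad neighbour $b'$. Then $D_i(b')\in W_{i,t}$ and $D_i(b')\to_iw$. Repeating this gives an infinite backward path in $W_{i,t}$, contrary to Lemma 1(c).

Uniqueness holds because the sum $E(x(b)+\mathbf 1)$ is direct. ∎

If $m'\in H'(y')$, Proposition 4 gives $\Lambda(m')\in E(y'+\mathbf 1)=H(y'+\mathbf 1)^\perp$. This is Theorem A. ∎

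**Remark 5 (moves).** Split a black vertex $b$ along two of its angles, of families $i$ and $j$. The new white vertex has $x=x(b)+e_i+e_j$. Its point is $A(m)$, where $m$ is the sum of the terms $\kappa_{bw}w$ on one side of the cut, or equally minus the sum on the other side. A family other than $i,j$ meets the edges of at most one side. Hence $m\in H(x(b)+e_i+e_j)$.

The new points of an urban renewal arise in the same way, and the new hyperplanes arise dually. Thus moves only change the presentations of $M$ and $M'$, and every vertex is represented in $H(x(w))$ or $H'(x(b))$. Each new edge satisfies $x(w)\le x(b)+\mathbf 1$. So Theorem A gives (2) on it, with the original $f$ and $g$. The new faces are therefore coherent whenever their multi-ratios are defined.

## 5. Proof of Theorem B

Put $U_0=\{\xi\circ A:\xi\in V^*\}\subset E$. By hypothesis, $A:H_b\to V$ is bijective. So $H_\varphi=H_b\oplus\mathbb Cm_\varphi$ for every black vertex $b$ of $\varphi$.

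**From black data to $f$.** Compatible black data determine $f$ up to scale by (2). Theorem A gives $\ell_b\circ A=g(b)f$ on $H_b$, which is the stated formula for the hyperplane.

Suppose $f(m_\varphi)=0$. Then $f|_{H_\varphi}$ factors through $A$, so all black vertices of $\varphi$ carry the same hyperplane. By the circuit condition, all white vertices of $\varphi$ have degree two. The boundary of $\varphi$ is then a closed zigzag, which is impossible.

**From $f$ to black data.** Let $f$ be as in the theorem, and define $\ell_b$ by the formula. The hyperplanes are periodic, since $\ell_{\gamma b}=\alpha(\gamma)\ell_b$. On edges, $\langle\ell_b,A_w\rangle=f(w)\ne0$, so all faces are coherent. It remains to check the circuit conditions.

Since $f(m_\varphi)\ne0$, the space $\widehat U=U_0\oplus\mathbb Cf$ restricts isomorphically onto $H_\varphi^*$. Hence
$$\widehat U\cap E(x(\varphi)+\mathbf 1)=0\quad\text{for every face }\varphi. \tag{6}$$

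Fix $w$, with $Z(w)=\{i_1,\dots,i_q\}$ in cyclic order. Number its neighbours so that $x(b_k)=x(w)-e_{i_k}-e_{i_{k+1}}$, and put $y=x(w)+\mathbf 1-z(w)$. By Proposition 3,
$$E(y)/E(x(w)+\mathbf 1)=I_1\oplus\dots\oplus I_q,$$
where $I_k$ is the line coming from the family $i_k$. The preimage of $I_k$ is $E(x(\varphi)+\mathbf 1)$ for a face $\varphi$ at $w$. By (6), $\widehat U\cap E(y)$ embeds in this quotient and meets each $I_k$ trivially. In particular its dimension is at most $q-1$.

The elements $\Lambda_{b_k}=\ell_{b_k}\circ A-f$ are nonzero, and $\Lambda_{b_k}\in\widehat U\cap E(x(b_k)+\mathbf 1)$. So the image of $\Lambda_{b_k}$ lies in $I_k\oplus I_{k+1}$ and has both components nonzero. This cyclic two-term pattern makes any $q-1$ of them independent. All $q$ are dependent by the dimension bound, so they form a circuit.

They all vanish at $w$, whereas $f(w)\ne0$. So the projection $\widehat U\to U_0$ along $f$ is injective on their span, and the $\ell_{b_k}$ form a circuit too. ∎

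## 6. Proof of Theorem C

Let $\gamma\in\Pi$ act on $M$ by $w\mapsto\gamma w$, on $M'$ by $b\mapsto\gamma^{-1}b$, and on $E$ by $(\gamma u)(w)=u(\gamma w)$. Then $M$ and $M'$ are cokernels of square matrices over $R$ with determinants $P$ and $P'$. The map $\Lambda$ is $R$-linear. By uniqueness in Proposition 4, so is $\Phi=(\Phi_i):M'\to\bigoplus_iE_i$.

We use three standard facts about the cokernel of a square matrix over $R$ with determinant $P\ne0$:

- it is killed by $P$;
- its length at a height-one prime is the order of $P$ there;
- it has no nonzero finite-dimensional submodule, by the Auslander–Buchsbaum formula.

So if $P$ is irreducible, the cokernel is torsion-free of rank one over $R/(P)$, and its proper quotients are finite-dimensional.

The module $E_i$ also has no nonzero finite-dimensional submodule. Indeed, the translates of a nonzero element attain infinitely many values for the minimum of $x_i$ on the support.

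For a finite-dimensional subspace $T\subset E$, put
$$J(T,y)=\Big\{(u_i)\in\bigoplus_iE_i(y_i):\ \sum_i u_i\in T\Big\}.$$
By Proposition 3(b),
$$\dim J(T,y)=\dim T-|y|\qquad\text{for }y\ll0. \tag{7}$$

**(a)** Suppose $\Lambda=0$. Since the points span, all hyperplanes coincide. Then all white vertices have degree two, which is impossible, as in Section 5.

So some $\Phi_i(M')$ is nonzero, and hence infinite-dimensional. It is a finitely generated module over $R/(P,P')$. This ring is therefore infinite-dimensional, so $P$ and $P'$ have a common factor.

**(b)** By (a), $P$ divides $P'$. Their Newton polygons agree by Lemma 1(d), so $P'\doteq P$.

The map $\Phi$ is now injective, since its image is infinite-dimensional. Put $U=\Lambda(M')$, and let $r$ be the dimension of the span of the $\ell_b$. Then $\Phi$ embeds $H'(y)$ into $J(U,y+\mathbf 1)$. For $y\ll0$, (7) gives $-|y|\le\dim U-|y|-n$. Hence
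$$n\le\dim U\le r+1\le d+2. \tag{8}$$

**(c)** By Theorem B, (6) holds. For $i\in Z(b)$, the vector $x(b)+e_i$ belongs to a face, so (6) gives $\Phi_i(b)\notin E_i(x_i(b)+2)$. Thus all the induced maps of lines
$$F'_i(t)/F'_i(t+1)\longrightarrow E_i(t+1)/E_i(t+2) \tag{9}$$
are bijective. An element of $\ker\Phi$ therefore lies in every $F'_i(t)$, and so in $H'(x(\varphi))=0$. Hence $\Phi$ is injective.

Define $M''$ and $H''$ like $M'$ and $H'$, but with the weights $\kappa$. The determinant for $M''$ is $P$. By (3) and Lemma 2(b), the rule $b\mapsto(\tau_i^b)_i$ defines an $R$-linear map $M''\to\bigoplus_iE_i$ that sends $H''(y)$ into $J(0,y)$. It is injective, by Lemma 2(b) and the argument just given. By (7), its image is the whole kernel of the summation map.

Consequently $\Phi$ embeds $\ker\Lambda$ into $M''$. Since $\ker\Lambda$ has finite codimension in $M'$, comparing lengths at height-one primes shows that $P'$ divides $P$. Lemma 1(d) gives $P'\doteq P$. ∎

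**Lemma 6.** *If $d=n-2$, then admissible white data with $\mathcal B\ne\emptyset$ are regular.*

*Proof.* Equality holds in (8). So $U=U_0\oplus\mathbb Cf$, and $\Phi(H'(y))=J(U,y+\mathbf 1)$ for $y\ll0$.

Comparing $y$ with $y+e_i$ shows that (9) is nonzero for $t\ll0$. By translation it is bijective for all $t$. Hence $\Phi_i(m')\in E_i(t+1)$ if and only if $m'\in F'_i(t)$. It follows that $\Phi(H'(y))=J(U,y+\mathbf 1)$ for every $y$.

Take $y=x(b)$, for which $\dim H'(y)=1$. Then $U\cap H_b^\perp$ is spanned by $\Lambda_b$. Since $g(b)\neq0$, we have $\Lambda_b\notin U_0$. So $U_0\cap H_b^\perp=0$, which means that $A(H_b)=V$. Both spaces have dimension $n-1$, so $A$ is injective on $H_b$. ∎

## 7. Proof of Theorem D

Part **(a)** follows from Theorem C(b).

**(b)** Lemma 6 covers non-regular data, so assume the data are regular. The module $M$ is a line bundle over the smooth part of $S$. There, the solution $f_\alpha$ with character $\alpha$ is unique up to scale and depends algebraically on $\alpha$.

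The elements $w$ and $m_\varphi$ of $M$ are nonzero, and up to scale they form finitely many $\Pi$-orbits. As $M$ is torsion-free, $f_\alpha$ is nonzero on all of them for all but finitely many $\alpha$. On this cofinite set, Theorem B inverts $\mathcal F$.

**(c)** For a general surjection $\pi:V\to\mathbb C^{n-1}$, the map $\pi A$ is bijective on every $H_b$. So $\pi A$ gives regular admissible white data in dimension $n-2$, with the same weights.

Fix one such projection, and fix $\alpha$ outside its finite exceptional set from (b). The conditions of Theorem B are open in $\pi$. So for general $\pi$ we obtain black data $\ell^\pi$ for $\pi A$ with character $\alpha$. The covectors $\ell_b^\pi\circ\pi$ are then black data for $A$, lying in $\mathcal F^{-1}(\alpha)$.

By (8), the $\ell^\pi_b$ span $(\mathbb C^{n-1})^*$. So the common kernel of the $\ell_b^\pi\circ\pi$ is $\ker\pi$. These kernels fill an open subset of a Grassmannian of dimension $(n-1)(d+2-n)$, which gives the bound.

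**(d)** We need a standard lemma.

**Lemma 7.** *Let $\mathcal N$ be a torsion-free sheaf of rank one on an integral projective curve $C$. For general $L\in\operatorname{Pic}^0(C)$, either $H^0(\mathcal N\otimes L)=0$ or $H^1(\mathcal N\otimes L)=0$.*

*Proof.* By semicontinuity and the irreducibility of $\operatorname{Pic}^0(C)$, it suffices to lower $h^0$ whenever $h^0,h^1>0$. A nonzero element of $H^1(\mathcal N)^*=\operatorname{Hom}(\mathcal N,\omega_C)$ does not vanish at a general point $p$. So $h^0(\mathcal N(p))=h^0(\mathcal N)$. Subtracting another general point lowers $h^0$ by one. ∎

Admissible data form an open subset of all white data, because reducibility is a closed condition on polynomials with a fixed Newton polygon.

By (b) and the projections used in (c), admissible data are regular exactly when some projection to $\mathbb P^{n-2}$ is white data admitting compatible black data. By Chevalley's theorem, the regular locus is constructible. So for the first claim of (d) it suffices to prove that it is dense.

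### Density

Start with any admissible data. Let $R_i\subset R$ be spanned by the $\gamma$ with $x_i(\gamma)\le0$. Glue the charts $\operatorname{Spec}R_i$ along the torus, and let $C$ be the closure of $S$. By Lemma 1(d), $C$ is an integral projective curve.

Each $F_i(y_i)$ is a finitely generated $R_i$-module that localizes to $M$. These modules glue to a torsion-free sheaf $\mathcal M(y)$ of rank one on $C$, with
$$H^0(\mathcal M(y))=H(y),\qquad \mathcal M(y+x(\gamma))=\gamma\mathcal M(y).$$

The quotient $\mathcal M(y+e_i)/\mathcal M(y)$ has length one, and $h^0(\mathcal M(y))=|y|$ for $y\ge x(\varphi)$. So in this range the transition maps on $H^1$ are bijective. Their direct limit is $H^1(S,M)=0$, since $S$ is affine. Hence $H^1(\mathcal M(y))=0$ for $y\geq x(\varphi)$, and $\chi(\mathcal M(y))=|y|$ for all $y$.

Since $A$ is periodic and the points span, $A$ maps $\mathcal M(y)$ onto the skyscraper sheaf $V$ at the trivial character $o$. Let $\mathcal N(y)$ be the kernel. Then
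$$\chi(\mathcal N(x(b)+\mathbf 1))=(n-1)-(d+1)\le0. \tag{10}$$

Let $L$ range over a small Zariski neighbourhood of $\mathcal O_C$ in $\operatorname{Pic}^0(C)$. There are finitely many faces up to translation, so we may assume that $H^1(\mathcal M(x(\varphi))\otimes L)=0$ for all $\varphi$. For $y\ge x(\varphi)$, the spaces $H^0(\mathcal M(y)\otimes L)$ then form a vector bundle of rank $|y|$.

Choose generators $s_w\in H^0(\mathcal M(x(w))\otimes L)$ depending algebraically on $L$, with $s_{\gamma w}=\gamma s_w$, and with $s_w=w$ at $L=\mathcal O_C$. Trivialize $L$ at $o$, and put $A_w^L=A(s_w)$.

The $s_w$ at the neighbours of $b$ lie in $H^0(\mathcal M(x(b)+z(b))\otimes L)$, which has dimension $\deg b-1$. So they satisfy a linear relation. Independence of proper subsets of the $A_w^L$ at $b$ is an open condition, and so is spanning. After shrinking the neighbourhood, $A^L$ is therefore spanning white data, and its circuit relations also hold for the $s_w$.

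Let $M^L,H^L,P^L$ be the objects attached to $A^L$. The rule $w\mapsto s_w$ gives a nonzero map from $M^L$ to a torsion-free $R/(P)$-module. So $P$ divides $P^L$, and $P^L\doteq P$ by Lemma 1(d). The map is then injective.

Checking on each chart, this map sends $H^L(y)$ into $H^0(\mathcal M(y)\otimes L)$. Hence the kernel of $A^L$ on $H^L_b$ embeds in $H^0(\mathcal N(x(b)+\mathbf 1)\otimes L)$. For general $L$ this space is zero, by (10) and Lemma 7. So the original data are a limit of regular admissible data.

### Existence

Choose coordinates $\lambda,\mu$ so that $N$ contains all monomials of degree at most $d+2$. Consider the linear system of Laurent polynomials supported in $N$ that vanish to order at least $d+1$ at $o=(1,1)$.

This system contains all forms of degrees $d+1$ and $d+2$ in $\lambda-1,\mu-1$. So its only base point in the torus is $o$, and it maps the torus birationally onto its image. By Bertini's theorem a general member $Q$ is irreducible. It also has an ordinary $(d+1)$-fold point at $o$.

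Every monomial of $N$ occurs in some member. Those of the triangle occur in $(\lambda+\mu-2)^{d+2}$, and from any other monomial we may subtract its Taylor polynomial of degree $d$ at $o$. So $Q$ has Newton polygon $N$.

Let $\widetilde C$ be the normalization of the toric closure of $\{Q=0\}$. The $i$-th boundary divisor pulls back to a divisor $p_{i,1}+\dots+p_{i,n_i}$. Here $n_i$ is the lattice length of the $i$-th side, and $x_i(\Pi)=n_i\mathbb Z$. Extend $p_{i,t}$ periodically in $t$, and define divisors by
$$\Delta(0)=0,\qquad\Delta(y)-\Delta(y-e_i)=p_{i,y_i}.$$
Then $\Delta(y+x(\gamma))=\Delta(y)-\operatorname{div}\gamma$.

Take a general line bundle $L$ on $\widetilde C$ with $\chi(L)=0$, and put $\mathcal M(y)=L(\Delta(y))$. By Lemma 7, the $\mathcal M(x(\varphi))$ have no cohomology. So each $H^0(\mathcal M(x(w)))$ is spanned by one section $s_w$, and we may take $s_{\gamma w}=\gamma s_w$.

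The $s_w$ at the neighbours of $b$ lie in $H^0(\mathcal M(x(b)+z(b)))$, which has dimension $\deg b-1$. Modulo $\mathcal M(x(b))$ they have the cyclic two-term pattern of Section 5, with both terms nonzero because $H^0(\mathcal M(x(\varphi)))=0$. So they form a circuit.

Let $A$ be evaluation at the $d+1$ points above $o$. Since $\deg b-1\le n-1\le d+1$, Lemma 7 shows that $A$ is injective on each of these spaces. So the vectors $A(s_w)$ are white data.

As before, $P\doteq Q$ and $H(y)$ embeds in $H^0(\mathcal M(y))$. For $y\gg0$ the two dimensions agree and evaluation is onto, so the points span. The data are admissible. ∎

## 8. The hypotheses are necessary

**Irreducibility.** Put white vertices at the points of $\mathbb Z^2$ and black vertices at the centres of the unit squares. Join each centre to its four corners, and take the quotient by $(2\mathbb Z)^2$. This graph is minimal, with $n=4$. White data for $d=2$ are four points $A_{ij}$, $i,j\in\{0,1\}$, in general position.

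A coherent quadrilateral face says that the intersection point of its two lines is collinear with its two points [FP]. So, for each $j$, the lines $\ell_{0j}$ and $\ell_{1j}$ must meet on both $A_{00}A_{01}$ and $A_{10}A_{11}$. All four lines are then concurrent, so they do not form a circuit.

Thus $\mathcal B$ is empty for all white data on this graph, and Conjecture 9.12 of [IP] is false as literally stated. Here $P\doteq(1-\lambda)^2(1-\mu)^2$.

**Spanning.** Suppose $P$ is irreducible, $d=n-2$, and the points do not span. Then $\dim U<n$, so the proof of (8) forces $\Lambda=0$. Hence $f$ is periodic and $\mathcal F$ is constant.

Theorem C also fails without spanning. On a large hexagonal torus graph, choose the points generically on one line in $\mathbb P^2$. Choose the hyperplanes generically among the lines through one further point of that line. The circuit conditions hold. The matrix $\langle\ell_b,A_w\rangle$ has rank one, so every face is coherent. The points can now be varied, changing $P$ as in Section 7 with $d=1$, while $P'$ stays fixed.
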